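\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\cyc}{\operatorname{cyc}}

\begin{document}
\title{The range of the Poisson law for words in random permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Word maps, random permutations, fixed points, upper tail, large deviations}

\begin{abstract}
Substitute independent uniform permutations of $n$ points into a word that is not a proper power. We show that the probability of getting exactly $t$ fixed points is asymptotic to $1/(e\,t!)$ for all $t\le \sqrt n$, and that no larger power of $n$ works for all such words. We also bound the upper tail for every $t\le n$, and determine it up to a factor $e^{O(t)}$ for two families of words in which the Poisson law breaks down.
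\end{abstract}

\maketitle

\section{Introduction}
Let $w$ be a nontrivial element of the free group on $x_1,\ldots,x_r$, let $\sigma_1,\ldots,\sigma_r$ be independent uniform elements of the symmetric group $S_n$, and put $\pi:=w(\sigma_1,\ldots,\sigma_r)$. Write $a_i$ for the number of $i$-cycles of $\pi$, and $X:=a_1$ for its number of fixed points. The mean of $X$ has been central to the spectral theory of random regular graphs since the paper of Broder and Shamir \cite{BS} in 1987. In 1994, Nica \cite{Nica} proved that if $w$ is not a proper power, then $a_i$ is asymptotically Poisson with mean $1/i$, just as for a uniform permutation. Linial and Puder \cite{LP} gave another proof, and Kammoun and Ma\"ida \cite{KM} extended the result to other conjugation invariant laws. The order of $\ee(X)-1$ was found by Puder and Parzanchevski \cite{PP}, and higher moments were treated by Hanany and Puder \cite{HP}. More recently, Cassidy \cite{Cassidy} and Puder and Shomroni \cite{PS} obtained decay rates for all stable characters.

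These results leave open the size of
\[
\pp(X\ge t)
\]
when $t$ grows with $n$. Most of what is known concerns the other extreme, where $t$ is comparable to $n$. Larsen and Shalev \cite{LS} proved that on a large finite simple group $G$, and in particular on an alternating group, $w$ takes each value with probability at most $|G|^{-\epsilon(w)}$. Larsen, Shalev and Tiep \cite{LST} developed estimates of this kind further. The exponent $\epsilon(w)$ deteriorates with the length of $w$, and this cannot be avoided: as M\"uller and Schlage-Puchta \cite{MS} showed, a product of high powers of distinct letters equals the identity far more often than a uniform permutation does.

Thus the Poisson prediction is right for bounded $t$ and can be badly wrong at $t=n$. To our knowledge, it was not known where the change takes place. The following two theorems answer this question.

\begin{thm}\label{main}
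Let $w$ be a cyclically reduced word of length $\ell\ge 2$ that is not a proper power, and let $d\ge1$. There are positive constants $c$ and $C$, depending only on $w$ and $d$, such that the following hold.
\begin{enumerate}
\item[$(i)$] Uniformly over nonnegative integers $t_1,\ldots,t_d$ whose sum $k$ is at most $c\,n^{\ell/(2\ell-2)}$,
\begin{equation}\label{local}
\pp(a_1=t_1,\ldots,a_d=t_d)=\Big(1+O\Big(\frac{k+1}{n}\Big)\Big)\prod_{i=1}^d\frac{e^{-1/i}}{i^{t_i}\,t_i!}.
\end{equation}
\item[$(ii)$] For every integer $1\le t\le n$,
\[
\pp(X\ge t)\le \Big(\frac Ct\Big)^t+\Big(\frac{C\,t^{1-2/\ell}}{n}\Big)^t .
\]
If $t\le n/(2\ell)$, then also $\pp(X\ge t)\ge (c/t)^t$.
\end{enumerate}
\end{thm}

Conjugating $w$ does not change the cycle type of $\pi$, and a single letter induces the same law as $x_1x_2$. Since $\ell/(2\ell-2)>1/2$, it follows that
\[
\pp(X=t)\sim \frac{1}{e\,t!}\quad\text{uniformly for } 0\le t\le \sqrt n
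\]
for every word that is not a proper power. Powers are covered too, because $\pi^d$ has $\sum_{i\mid d}ia_i$ fixed points.

\begin{thm}\label{sharp}
Let $w$, $s$ and $\gamma$ be given by one of the following:
\begin{enumerate}
\item[$(A)$] $w=x_1^{p_1}\cdots x_r^{p_r}$, where $r\ge2$ and the $p_i$ are positive integers with $\sum 1/p_i<1$; here $s=r-1$ and $\gamma=\sum 1/p_i$.
\item[$(B)$] $w=x_1^px_2x_1^{-p}x_2^{-1}$, where $p\ge 2$; here $s=1$ and $\gamma=1/p$.
\end{enumerate}
Then there are positive constants $c$ and $C$, depending only on $w$, such that for every integer $1\le t\le n$,
\[
\Big(\frac ct\Big)^t+\Big(\frac{c\,t^{s-\gamma}}{n^s}\Big)^t\le \pp(X\ge t)\le \Big(\frac Ct\Big)^t+\Big(\frac{C\,t^{s-\gamma}}{n^s}\Big)^t .
\]
Moreover, \eqref{local} holds for $k\le c(w,d)\,n^{s/(1+s-\gamma)}$.
\end{thm}

For these words, the Poisson law is accurate up to a small multiple of $n^{s/(1+s-\gamma)}$, while beyond a large multiple it underestimates the tail by an exponential factor. In case $(B)$ the critical exponent is $p/(2p-1)$. So the exponent that Theorem \ref{main} guarantees for length $2p$ is the exact exponent of a word of length $2p+2$. Letting $p\to\infty$, we see that $\sqrt n$ cannot be replaced by a larger power of $n$. We also get the worst case of the tail at every polynomial scale: if $0<\alpha<1$ and $t=\lceil n^\alpha\rceil$, then
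\[
\inf_w\ \liminf_{n\to\infty}\frac{-\log\pp(X\ge t)}{t\log n}=\min\{\alpha,1-\alpha\},
\]
where $w$ runs over the nontrivial words that are not proper powers.

The proof interpolates between the two extremes. A factorial moment of order $j$ is a rational function of $1/n$. By Cassidy's theorem, its $j$-th finite difference vanishes to order at least $j$ at $n=\infty$. On a complex circle where $|n|$ is comparable to $j$, we bound it by a large deviation probability in a symmetric group of degree comparable to $j$. At that scale a factor $C^n$ is harmless, and a counting argument suffices. The Schwarz lemma then gives a bound for all larger $n$. The idea of combining rationality in $1/n$ with a crude a priori bound comes from the polynomial method of Chen, Garza-Vargas, Tropp and van Handel \cite{CGTV}, which is also used in \cite{Cassidy}.

We do not determine the tail of an arbitrary individual word beyond its Poisson range. At $t=n$, that is the problem of counting the permutation representations of an arbitrary one-relator group.

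\section{Notation and terminology}
From now on, $w=y_\ell\cdots y_1$ is a cyclically reduced word of length $\ell\ge2$ that is not a proper power, with $y_k\in\{x_1^{\pm1},\ldots,x_r^{\pm1}\}$. Let $m_h$ be the number of occurrences of $x_h^{\pm1}$ in $w$. At least two of the $m_h$ are nonzero. The letters $c$ and $C$ stand for positive constants that may differ from one appearance to the next. They may depend on $w$, on $d$, and on the parameters $s$, $\gamma$, $K$ of Theorem \ref{general}. We write $\cyc(g)$ for the number of cycles of a permutation $g$, and $(x)_k:=x(x-1)\cdots(x-k+1)$.

The `Schreier graph' of $\sigma=(\sigma_1,\ldots,\sigma_r)$ has vertex set $\{1,\ldots,n\}$ and, for each $v$ and $h$, an edge labelled $h$ from $v$ to $\sigma_h(v)$. The `trajectory' of $v$ is the walk
\[
v,\ y_1v,\ y_2y_1v,\ \ldots,\ \pi v,
\]
where an inverse letter crosses an edge backwards. The $n$ trajectories have $n\ell$ steps in total. For fixed $k$, their $k$-th steps cross each edge with the relevant label once. Hence
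\begin{equation}\label{cross}
\text{each edge labelled $h$ is crossed by exactly $m_h$ steps.}
\end{equation}
The trajectories of the points of a $j$-cycle of $\pi$ join up into a closed walk of length $j\ell$, which we call a `circuit'. Since $w$ is cyclically reduced, no step of a circuit is followed by its reverse.

For vectors $t,u$ of $d$ nonnegative integers, put $|t|:=\sum t_i$ and $\binom ut:=\prod\binom{u_i}{t_i}$, and read $t\le u$ coordinatewise. Define
\begin{align*}
Q_t&:=\prod_{i=1}^d i^{t_i}(a_i)_{t_i}, & M_t(n)&:=\ee(Q_t),\\
P_u&:=\sum_{t\le u}(-1)^{|u|-|t|}\binom ut Q_t, & D_u(n)&:=\ee(P_u).
\end{align*}
Then $D_0=1$, and binomial inversion gives
\begin{equation}\label{inversion}
M_t(n)=\sum_{u\le t}\binom tu D_u(n).
\end{equation}
Our task is to show that the terms with $u\ne0$ are small.

We need two facts from the literature. The first is classical; see \cite[I.7]{Mac} and \cite{HP}. For each partition $\lambda$ there is a polynomial $\chi_\lambda$ in the cycle counts which, for all large $n$, equals the irreducible character of $S_n$ indexed by $(n-|\lambda|,\lambda)$. The polynomial has total degree at most $|\lambda|$, and the dimension of the character is of order $n^{|\lambda|}$. These `stable characters' form a basis of the polynomial ring in the cycle counts. The basis is orthonormal when the cycle counts are replaced by independent Poisson variables $Z_1,Z_2,\ldots$ with $\ee(Z_i)=1/i$.

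The second fact is the following theorem.

\begin{thm}[Cassidy \cite{Cassidy}]\label{cassidy}
If $w$ is nontrivial and not a proper power, then for each fixed partition $\lambda$ we have $\ee(\chi_\lambda(\pi))=O(n^{-|\lambda|})$ as $n\to\infty$.
\end{thm}

\section{Interpolation inequality}
Both of our upper bounds come from the next theorem. It converts information at the two ends of the range of $t$ into information on the whole range.

\begin{thm}\label{general}
Let $s\ge1$ and $0<\gamma\le1$, and suppose that $w$ satisfies the following conditions:
\begin{enumerate}
\item[$(a)$] For each fixed partition $\lambda$, $\ee(\chi_\lambda(\pi))=O(n^{-s|\lambda|})$ as $n\to\infty$.
\item[$(b)$] There is a constant $K$ such that $\pp(\cyc(\pi)\ge k)\le K^nk^{-\gamma k}$ for all integers $1\le k\le n$.
\end{enumerate}
Let $\theta:=s/(1+s-\gamma)$. Then \eqref{local} holds for $k\le cn^\theta$, with the error term improved to $O((k+1)/n^s)$. Moreover, for every integer $1\le t\le n$,
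\begin{equation}\label{tail}
\pp(X\ge t)\le \Big(\frac Ct\Big)^t+\Big(\frac{C\,t^{s-\gamma}}{n^s}\Big)^t .
\end{equation}
\end{thm}

No uniformity in $\lambda$ is required in $(a)$. Puder and Shomroni \cite{PS} identified the best $s$ in $(a)$ with the stable primitivity rank of $w$. We will not need this, but it shows that the range in Theorem \ref{main} grows with that invariant.

The proof rests on two lemmas. The formula \eqref{graphsum} in the first is the standard expansion of \cite{Nica, LP}. What matters here is that its terms are positive.

\begin{lmm}\label{circle}
Let $L:=\ell d|t|$. There is a rational function $R_t$ such that $M_t(n)=R_t(1/n)$ for all $n\ge L$. If $N\ge 2L$ is a positive integer, then $R_t$ has no pole in the disc $|z|\le 1/N$, and on this disc
\[
|R_t(z)|\le 3^NM_t(N).
\]
\end{lmm}
\begin{proof}
The variable $Q_t$ counts the ways to choose, for each $i\le d$, an ordered list of $t_i$ distinct $i$-cycles of $\pi$ and a base point on each of them. The union of the corresponding circuits is a directed, edge-labelled graph $\Gamma$ with marked base points. Suppose that it has $V$ vertices and $E$ edges, of which $E_h$ are labelled $h$. Circuits do not backtrack, so all degrees are at least $2$. Hence $V\le E\le L$. In particular, only finitely many isomorphism types $\Gamma$ arise as $n$ and $\sigma$ vary.

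Every vertex of $\Gamma$ is reached from a base point by reading a prescribed word. So the choices of type $\Gamma$ correspond bijectively to the label preserving embeddings of $\Gamma$ in the Schreier graph. There are $(n)_V$ injections of the vertex set, and each is an embedding with probability $\prod_h 1/(n)_{E_h}$. Thus $M_t(n)=R_t(1/n)$ for $n\ge L$, where
\begin{equation}\label{graphsum}
R_t(z):=\sum_\Gamma z^{E-V}\,\frac{\prod_{0\le b<V}(1-bz)}{\prod_{h=1}^r\prod_{0\le b<E_h}(1-bz)}.
\end{equation}
If $|z|\le1/N$ and $0\le b\le N/2$, then
\[
1-b/N\le|1-bz|\le 3(1-b/N).
\]
Therefore the modulus of each term of \eqref{graphsum} is at most $3^V$ times its value at $1/N$. Summing over $\Gamma$ proves the lemma.
\end{proof}

\begin{lmm}\label{schwarz}
Assume $(a)$ and $(b)$. If $j:=|u|\ge1$ and $n\ge2\ell dj$, then
\[
|D_u(n)|\le\Big(\frac{C\,j^{1+s-\gamma}}{n^s}\Big)^j.
\]
\end{lmm}
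\begin{proof}
Put $N:=2\ell dj$ and
\[
G(z):=\sum_{t\le u}(-1)^{|u|-|t|}\binom utR_t(z).
\]
By Lemma \ref{circle}, $G$ is holomorphic in a neighborhood of the disc $|z|\le1/N$, and $G(1/n)=D_u(n)$ for $n\ge N$.

We first examine $G$ at the origin. Let $Z=(Z_1,Z_2,\ldots)$ be the Poisson variables of Section 2. For any polynomial $F$, the size bias identity for the Poisson law gives $\ee(Q_t(Z)F(Z))=\ee(F(Z+t))$. Hence
\[
\ee(P_u(Z)F(Z))=\ee\big((\Delta_1^{u_1}\cdots\Delta_d^{u_d}F)(Z)\big),
\]
where $\Delta_i$ is the forward difference in the $i$-th variable. The right side vanishes if $F$ has total degree less than $j$. By orthonormality, $P_u$ is therefore a finite linear combination of stable characters $\chi_\lambda$ with $|\lambda|\ge j$. Condition $(a)$ now gives $G(1/n)=O(n^{-sj})$ as $n\to\infty$ with $u$ fixed. So $G$ vanishes at $0$ to order at least $sj$.

Next we bound $G$ on the disc. Let $t\le u$ and $k:=|t|\ge1$. In $S_N$ we have
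\[
Q_t\le d^k\,(\cyc(\pi))_k\le d^k\,k!\,2^N\,1_{\{\cyc(\pi)\ge k\}}.
\]
Applying condition $(b)$ in $S_N$, we get
\[
M_t(N)\le C^jk^{(1-\gamma)k}\le C^jj^{(1-\gamma)j}.
\]
The last bound also holds for $M_0=1$. Since $\sum_{t\le u}\binom ut=2^j$, Lemma \ref{circle} shows that $|G|\le C^jj^{(1-\gamma)j}$ on the disc. By the Schwarz lemma, for $n\ge N$,
\[
|G(1/n)|\le C^jj^{(1-\gamma)j}\,(N/n)^{sj}.
\]
Substituting the value of $N$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $k:=|t|\le n/(2\ell d)$. Note that
\[
\sum_{|u|=j}\binom tu=\binom kj\le (ek/j)^j.
\]
So by \eqref{inversion} and Lemma \ref{schwarz}, there is a constant $C_1$ such that
\begin{equation}\label{moment}
|M_t(n)-1|\le\sum_{j=1}^k(\delta j^{s-\gamma})^j,\qquad\text{where }\delta:=C_1kn^{-s}.
\end{equation}
Since $\theta\le1$, we can fix $c>0$ so small that $k\le2cn^\theta$ implies both $k\le n/(2\ell d)$ and $\delta k^{s-\gamma}\le1/2$. The $j$-th term in \eqref{moment} is then at most $\delta j^{s-\gamma}2^{1-j}$, and so
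\begin{equation}\label{moment2}
M_t(n)=1+O(|t|n^{-s})\qquad\text{for }|t|\le2cn^\theta.
\end{equation}

Now suppose that $k=|t|\le cn^\theta$. Put
\[
Y:=a_1+\cdots+a_d,\qquad H:=1+\tfrac12+\cdots+\tfrac1d,\qquad J:=\lceil\log n\rceil.
\]
We may assume that $J+1\le cn^\theta$, since this excludes only finitely many pairs $(n,t)$. If $Q_t\ne0$, then $a_i\ge t_i$ for all $i\le d$, with equality throughout exactly when $Y=k$. Therefore
\[
\pp(a_1=t_1,\ldots,a_d=t_d)\prod_{i=1}^di^{t_i}t_i!=\ee(Q_t1_{\{Y=k\}}).
\]
By Vandermonde's identity and \eqref{moment2}, for $0\le j\le J+1$,
\[
\ee\Big(Q_t\binom{Y-k}{j}\Big)=\sum_{|u|=j}\frac{M_{t+u}(n)}{\prod_ii^{u_i}u_i!}
=\frac{H^j}{j!}\Big(1+O\Big(\frac{k+j}{n^s}\Big)\Big).
\]
When $Y\ge k$, the Bonferroni inequalities say that $1_{\{Y=k\}}$ differs from $\sum_{j=0}^J(-1)^j\binom{Y-k}j$ by at most $\binom{Y-k}{J+1}$. As $H^{J+1}/(J+1)!$ decays faster than any power of $n$, we obtain
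\[
\ee(Q_t1_{\{Y=k\}})=e^{-H}+O((k+1)n^{-s}).
\]
This is the first assertion.

For \eqref{tail}, take $d=1$, so that $t$ is an integer. If $t\le n/(2\ell)$, then Markov's inequality and \eqref{moment} give
\[
\pp(X\ge t)\le\frac{M_t(n)}{t!}\le (t+1)\Big(\frac et\Big)^t\max\Big\{1,\frac{C_1t^{1+s-\gamma}}{n^s}\Big\}^t,
\]
which implies \eqref{tail}. If $t>n/(2\ell)$, then $(b)$ gives $\pp(X\ge t)\le C^tt^{-\gamma t}$, and $t^{-\gamma}\le(2\ell)^st^{s-\gamma}n^{-s}$. So \eqref{tail} holds in this case as well.
\end{proof}

\section{Tail bound for the number of cycles}
In this section we verify condition $(b)$ with $\gamma=2/\ell$. The point is that when $\pi$ has many cycles, many edges of the Schreier graph can be recovered from the others. This is a counting form of the argument by coincidences along trajectories used in \cite{BS, LS}.

Fix $R\ge1$. We call edges $e_1,\ldots,e_k$ of the Schreier graph `pivots' if there are closed walks $W_1,\ldots,W_k$, of total length at most $Rn$, such that $W_i$ crosses $e_i$ exactly once and crosses no $e_j$ with $j>i$.

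\begin{lmm}\label{pivot}
For any real $k\ge0$, the probability that there is a sequence of at least $k$ pivots is at most $C^nn^{-k}$, where $C$ depends only on $r$ and $R$.
\end{lmm}
\begin{proof}
An initial segment of a sequence of pivots is again such a sequence. So we may assume that $k$ is an integer and consider sequences of exactly $k$ pivots.

Suppose that $e_i$ leads from $v$ to $\sigma_h(v)$. The rest of $W_i$, suitably oriented, is a walk from $v$ to $\sigma_h(v)$ that avoids $e_i,\ldots,e_k$. If $f_i$ is the word that it reads, then
\begin{equation}\label{recover}
\sigma_h(v)=f_i(\sigma)v.
\end{equation}
Record the set of pairs $(v,h)$ that index pivots, the word attached to each such pair, and the value $\sigma_h(v)$ for every other pair.

This record determines $\sigma$. Indeed, let $\sigma'$ have the same record. It then satisfies the equations \eqref{recover} and shares with $\sigma$ all edges other than the pivots. If it also shares $e_1,\ldots,e_{i-1}$, then the walk from $v$ that reads $f_i$ is the same in both graphs, and so it shares $e_i$. By induction, $\sigma'=\sigma$.

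There are at most $2^{rn}$ choices for the set of pairs. The attached words, listed in a fixed order of the pairs and separated by commas, form a string of at most $Rn$ symbols from an alphabet of size $2r+1$. If $k_h$ of the pivots have label $h$, then the number of choices for the remaining values is at most
\[
\prod_{h=1}^r\frac{n!}{k_h!}\le n!^r\,e^{rn}\,n^{-k},
\]
because $n^b/b!\le e^n$ for all $b$. Dividing by $n!^r$ gives the lemma.
\end{proof}

\begin{prop}\label{cycles}
For all $1\le k\le n$, we have $\pp(\cyc(\pi)\ge k)\le C^nn^{-2k/\ell}$.
\end{prop}
\begin{proof}
By Lemma \ref{pivot} with $R=\ell$, it is enough to find at least $2\cyc(\pi)/\ell$ pivots for every $\sigma$.

Call a nonempty run of consecutive steps of a circuit a `loop' if it ends where it starts and has no other repeated vertex. Since circuits do not backtrack, a loop crosses no edge twice. We make a list of loops as follows. If a circuit is itself a loop, put it on the list and call it `whole'. Otherwise the circuit visits some vertex twice, and cutting it at these two visits gives two closed walks. Each of them contains a loop. Put these two loops on the list and call them `partial'. No step belongs to two listed loops, so their total length is at most $\ell n$.

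Go through the list in order of increasing length. Select a loop if it has an edge that lies on no loop selected earlier, and take one such edge as its pivot. This produces a sequence of pivots. For any edge on a listed loop, define its `owner' to be the first selected loop that contains it. By the choice of order, the owner is no longer than any listed loop through that edge.

Fix a generator that occurs in $w$, say $m$ times, so that $1\le m<\ell$. Call the edges and steps with its label red, and all others blue. Give each step of a partial loop of length $b$ the weight $1/b$. In a whole loop of length $j\ell$, give each red step the weight $1/(jm)$ and each blue step the weight $1/(j(\ell-m))$. Every circuit then carries total weight $2$. Send the weight of each step to the owner of the edge that it crosses.

Consider a selected loop $W$ with $b_1$ red edges. We claim that each red step that sends weight to $W$ sends at most $1/b_1$. If the step lies on a partial loop, then that loop is at least as long as $W$, and the claim follows. If it lies on a whole loop of length $j\ell$, then $W$ has length at most $j\ell$. Since $W$ reads consecutive letters of a power of $w$, this forces $b_1\le jm$, and the claim follows again.

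By \eqref{cross}, at most $mb_1$ red steps send weight to $W$. So $W$ receives at most $m$ from red steps. In the same way, it receives at most $\ell-m$ from blue steps, because a blue edge is crossed by at most $\ell-m$ steps. Thus the total weight $2\cyc(\pi)$ is at most $\ell$ times the number of selected loops, as required.
\end{proof}

\section{Tail bounds for the two families}
For the words of Theorem \ref{sharp}, we need condition $(b)$ with the best value of $\gamma$. We begin with an estimate for products of uniform permutations. Its proof is the familiar argument with a spanning tree in the dual of a map.

\begin{lmm}\label{faces}
Let $g_1,\ldots,g_r$ be independent uniform elements of $S_n$, where $r\ge2$, and let $g_0:=g_1\cdots g_r$. For positive integers $k_0,\ldots,k_r$ with minimum $\kappa$,
\[
\pp(\cyc(g_i)=k_i\text{ for }0\le i\le r)\le C^nn^{\kappa-k_0-\cdots-k_r}.
\]
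\end{lmm}
\begin{proof}
Suppose that the event occurs, and consider the Schreier graph of $(g_1,\ldots,g_r)$. Call the circuits of the word $x_1\cdots x_r$ `faces of type $0$'. For $i\ge1$, call the cycles of $g_i$, viewed as closed walks, `faces of type $i$'. The faces have total length $2rn$. An edge labelled $i$ is crossed once by a face of type $0$, once by a face of type $i$, and by no other face. Regard it as joining these two faces.

In the resulting graph on the faces, every component contains faces of all types. So there are at most $\kappa$ components. Take a rooted spanning tree in each component, and order the faces other than the roots so that children come before their parents. The edges joining these faces to their parents form a sequence of at least $k_0+\cdots+k_r-\kappa$ pivots. Now apply Lemma~\ref{pivot}.
\end{proof}

\begin{prop}\label{families}
Each word in Theorem \ref{sharp} satisfies conditions $(a)$ and $(b)$ with the stated values of $s$ and $\gamma$.
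\end{prop}
\begin{proof}
In case $(B)$, condition $(a)$ is Theorem \ref{cassidy}. In case $(A)$, the permutations $\sigma_i^{p_i}$ are independent and conjugation invariant, so Schur's lemma gives
\[
\ee(\chi_\lambda(\pi))=\chi_\lambda(\mathrm{id})^{1-r}\prod_{i=1}^r\ee(\chi_\lambda(\sigma_i^{p_i})).
\]
Each $\chi_\lambda(\sigma_i^{p_i})$ is a fixed polynomial in the cycle counts of a uniform permutation, and so has bounded expectation. This proves $(a)$ with $s=r-1$.

We turn to $(b)$. Let $g\in S_n$ have $k$ cycles, of which $b_i$ have length $i$. Its centralizer has order $z(g)=\prod_ii^{b_i}b_i!\le2^nn^k$. If $\sigma_1^p$ is conjugate to $g$, then $\sigma_1$ has at least $k/p$ cycles, and each of them supplies a pivot. So by Lemma~\ref{pivot},
\begin{equation}\label{density}
n!\,\pp(\sigma_1^p=g)=z(g)\,\pp(\sigma_1^p\text{ is conjugate to }g)\le C^nn^{k-k/p}.
\end{equation}

In case $(A)$, put $g_i:=\sigma_i^{p_i}$. Then \eqref{density} bounds the density of each $g_i$ with respect to the uniform law. By Lemma \ref{faces}, the probability that $\pi,g_1,\ldots,g_r$ have $k_0,k_1,\ldots,k_r$ cycles is at most
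\[
C^nn^{\kappa-k_0-k_1/p_1-\cdots-k_r/p_r}.
\]

In case $(B)$, put $g_1:=\sigma_1^p$ and $g_2:=\sigma_2\sigma_1^{-p}\sigma_2^{-1}$. Given $g_1$, the permutation $g_2$ is uniform on the conjugacy class of $g_1$. So $k_1=k_2$, and the joint density is at most $z(g_1)$ times the bound in \eqref{density}, which is at most $C^nn^{2k_1-k_1/p}$. The corresponding probability is therefore at most $C^nn^{\kappa-k_0-k_1/p}$.

In both cases the exponent of $n$ is at most $(1-\gamma)\kappa-k_0\le-\gamma k_0$. Summing over the at most $n^{r+1}$ tuples with $k_0\ge k$ proves $(b)$.
\end{proof}

\section{Lower bounds}
The two terms in \eqref{tail} correspond to two ways of producing $t$ fixed points. One can create $t$ disjoint circuits, or an invariant set of $t$ points on which $w$ acts trivially. We treat these in turn.

\begin{prop}\label{lower1}
If $1\le t\le n/(2\ell)$, then $\pp(X\ge t)\ge(c/t)^t$.
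\end{prop}
\begin{proof}
Take $d=1$. Keep only the term of \eqref{graphsum} in which $\Gamma$ consists of $t$ disjoint simple cycles of length $\ell$. This gives $M_t(n)\ge2^{-\ell t}$, and hence
\[
\ee\binom Xt\ge(2^\ell t)^{-t}.
\]
By Theorem \ref{cassidy} and Proposition \ref{cycles}, the bound \eqref{tail} holds with $s=1$ and $\gamma=2/\ell$. It implies that $\pp(X\ge b)\le(Cb^{-2/\ell})^b$ for all integers $b\ge1$. So we can fix an integer $B\ge2^{\ell+2}$ such that $2^b\,\pp(X\ge b)\le b^{-b/\ell}$ for all $b\ge B$. Then
\[
\sum_{b>Bt}\binom bt\pp(X=b)\le\sum_{b>Bt}(Bt)^{-b/\ell}\le2(Bt)^{-t}\le\tfrac12(2^\ell t)^{-t}.
\]
The values $b\le Bt$ contribute at most $2^{Bt}\,\pp(X\ge t)$ to $\ee\binom Xt$. Comparing the bounds proves the proposition.
\end{proof}

\begin{prop}\label{lower2}
For the words in Theorem \ref{sharp} and $\sqrt n\le t\le n$,
\[
\pp(X\ge t)\ge(c\,t^{s-\gamma}n^{-s})^t.
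\]
\end{prop}
\begin{proof}
Call a permutation of $t$ points `$p$-standard' if it has $\lfloor t/p\rfloor$ cycles of length $p$ and fixes the remaining points. Its $p$-th power is the identity, and its centralizer has order at most $C^tt^{t/p}$.

In case $(B)$, put $p_1:=p$. Consider the event that $\sigma_1$ is $p_1$-standard on some invariant set $S$ of size $t$, and that the points outside $S$, if there are any, form one cycle. This is a conjugacy class. As $n\le t^2$, its probability is at least $c^tt^{-t/p_1}$. Condition on such a $\sigma_1$ and fix $S$.

Each other $\sigma_i$ preserves $S$ with probability $1/\binom nt\ge(t/(en))^t$, and its restriction to $S$ is then uniform. In case $(B)$, if $\sigma_2$ preserves $S$, then $\pi$ fixes every point of $S$. In case $(A)$, we require in addition that $\sigma_i$ be $p_i$-standard on $S$ for $2\le i\le r$. This has conditional probability at least $c^tt^{-t/p_i}$ for each $i$, and again $\pi$ fixes every point of $S$. Multiplying the probabilities gives the stated bound.
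\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{sharp}}
By Theorem \ref{cassidy} and Proposition \ref{cycles}, every word in Theorem \ref{main} satisfies the hypotheses of Theorem \ref{general} with $s=1$ and $\gamma=2/\ell$. For these values, $\theta=\ell/(2\ell-2)$. This gives part $(i)$ and the upper bound in part $(ii)$. The lower bound is Proposition \ref{lower1}.

In Theorem \ref{sharp}, the upper bound and the last assertion follow from Proposition \ref{families} and Theorem \ref{general}. For the lower bound we may assume that $n\ge4\ell^2$, since $\pp(X\ge t)$ is always positive. If $\sqrt n\le t\le n/(2\ell)$, then Propositions \ref{lower1} and \ref{lower2} both apply. If $t<\sqrt n$, then $t^{s-\gamma}n^{-s}\le1/t$, and Proposition \ref{lower1} is enough. If $t>n/(2\ell)$, then $1/t\le(2\ell)^st^{s-\gamma}n^{-s}$, and Proposition \ref{lower2} is enough. \qed

\end{document}
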